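\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\bmu{\boldsymbol{\mu}}
\def\br{\mathbf{r}}
\def\bm{\mathbf{m}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Distribution of Artin--Verdier Classes]{On the Distribution of Artin--Verdier Classes over Rational Function Fields}
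\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R45, 11R58, 14H30, 57M12}
\keywords{Cohen--Lenstra heuristics, arithmetic Chern--Simons invariant, Hurwitz space}

\begin{abstract}
We determine the limiting distribution of Artin--Verdier classes in families of $G$-extensions of $\F_q(t)$, for every finite group $G$, every local condition at infinity, and every sufficiently large fixed $q$ prime to $|G|$. The primes dividing the ramification indices are included. As a consequence, we compute the oriented non-abelian Cohen--Lenstra--Martinet moments with arbitrary behaviour at infinity, which settles a problem of Landesman and Levy.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines how Artin--Verdier fundamental classes are distributed in families of Galois extensions of $Q=\F_q(t)$, when $q$ is fixed and large in terms of the Galois group. Throughout, finite Galois groups have order prime to $q$. Homology has integer coefficients unless others are displayed.

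Let $L/K$ be an everywhere unramified Galois extension of function fields over $\F_q$ with group $H$, and let $n$ divide $q-1$. The complete curve of $K$ satisfies three-dimensional Poincar\'e duality, so $L/K$ has a fundamental class $\AV(L/K)\in H_3(H,\Z/n)$. Its pairings with $H^3(H,\Z/n)$ are the arithmetic Chern--Simons invariants of Kim \cite{Kim}. It also records the influence of roots of unity on the non-abelian Cohen--Lenstra--Martinet heuristics. The moments in these heuristics were computed in the limit $q\to\infty$ by Liu, Wood and Zureick-Brown \cite{LWZ}, and with roots of unity by Wood \cite{W1} and Liu \cite{Liu}; see \cite{LST} for class groups of quadratic fields. Building on \cite{EVW}, Landesman and Levy \cite{LL} proved homological stability for Hurwitz spaces and obtained Liu's moments for fixed large $q$. Sawin and Wood \cite{SW} then computed, again for fixed large $q$, the moments with a prescribed class $\AV(L/K)$.

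In the theorem of Sawin and Wood, $K/Q$ is Galois with a group $\Gamma$ of order prime to $|H|$ and $n$, and $K$ splits at $\infty$. The first hypothesis excludes, for instance, all mod $2$ invariants of quadratic fields. The primes dividing $|\Gamma|$ are among the problems left open in \cite[\S1.5]{LWZ}. Removing the second hypothesis was proposed by Landesman and Levy \cite[\S1.3]{LL}; in the absence of roots of unity it was studied by Liu and Willyard \cite{LW}. We remove both hypotheses from the equidistribution of $\AV(L/K)$.

Let $G$ be a nontrivial finite group, and let $c\subset G\setminus\{1\}$ be a generating set closed under conjugation and under powers prime to $|G|$. Fix a decomposition group $\Gal_\infty\subset\Gal_Q$ at $\infty$, and a continuous homomorphism $\psi\colon\Gal_\infty\to G$ whose inertia is trivial or generated by an element of $c$. Let $\cE_m=\cE_m(G,c,\psi)$ be the set of continuous homomorphisms $\rho\colon\Gal_Q\to G$ such that
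\begin{itemize}
\item $\rho$ is surjective on $\Gal_{\overline{\F}_q(t)}$ and restricts to $\psi$ on $\Gal_\infty$;
\item every nontrivial inertia group of $\rho$ is generated by an element of $c$;
\item the degrees of the ramified places add up to $m$.
\end{itemize}
In Section 2 we attach to $(G,c)$ an explicit space $P$ with finite reduced homology groups, on which a Frobenius operator $F$ acts. Every $\rho\in\cE_m$ has a fundamental class $[\rho]$ in a finite abelian group $\cH$, which is an extension
\[
0\to H_3(P)/(F-1)\to\cH\to H_2(P)^{F}\to0 .
\]
The number $m$ confines $[\rho]$ to a fibre $\cH_m$ of a degree homomorphism on $\cH$. Our main result says that there is no other constraint (see Theorem \ref{main} for an asymptotic formula).

\medskip
\noindent{\bf Theorem 0.1.} {\it There is a constant $q_0(G,c)$ with the following property. For every $q>q_0$ prime to $|G|$ and every $\psi$, the classes $[\rho]$, $\rho\in\cE_m$, become equidistributed in $\cH_m$ as $m\to\infty$ with $\cH_m\ne\emptyset$.}
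\medskip

The class $[\rho]$ determines the Artin--Verdier classes of unramified subextensions (see Theorem \ref{av}).

\medskip
\noindent{\bf Theorem 0.2.} {\it Let $H$ be a normal subgroup of $G$ with $H\cap\langle x\rangle=1$ for all $x\in c$, and let $n$ be any divisor of $q-1$. There is a transfer homomorphism $T\colon\cH\to H_3(H,\Z/n)$ such that $\AV(L/L^H)=T[\rho]$, where $L$ is the field cut out by $\rho$. For $q>q_0$ these classes become equidistributed in the coset $T(\cH_m)$.}
\medskip

Unlike in the coprime case, this coset need not contain all the $G/H$-invariant classes (Example \ref{ex2}). In the coprime case we obtain the following answer to the problem of Landesman and Levy (see Theorem \ref{moments}).

\medskip
\noindent{\bf Theorem 0.3.} {\it Let $\Gamma\neq1$ be a finite group, and $H$ a finite $\Gamma$-group of order prime to $|\Gamma|$ with $[H,\Gamma]=H$. Let $q$ be sufficiently large and prime to $|\Gamma||H|$, and let $n$ be the part of $q-1$ supported at the primes dividing $|H|$. Consider the regular $\Gamma$-extensions $K/Q$ with a prescribed local behaviour at $\infty$, with decomposition group $\Delta\subset\Gamma$. For each $s\in H_3(H,\Z/n)^\Gamma$, the average number of $\Gamma$-equivariant unramified $H$-extensions $L/K$ which split above $\infty$ and have $\AV(L/K)=s$ is
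\[
\frac{|H^\Gamma|\,|H^2(H\rtimes\Gamma,\Z/n)|}{|H^\Delta|\,|H^3(H\rtimes\Gamma,\Z/n)|}.
\]}

For $\Delta=1$ this is due to Sawin and Wood \cite[Theorem 1.2]{SW}. The factor $|H^\Delta|$ agrees with their conjecture for number fields \cite[Conjecture 1.3]{SW}. As in \cite{LL,SW}, the bound on $q$ depends on the group, so we do not obtain all moments for a single $q$.

The proof shows that the cover of a Hurwitz space which governs $[\rho]$ is dominated by a Hurwitz space of a larger group. The stability theorems of \cite{LL}, which are the deepest input, are then applied to that group. Making a $3$-cocycle trivial on a larger group is a known device. It is used in \cite{HLYY} to untwist Nichols algebras over abelian groups, and in \cite{Ta} for general groups. The space $P$ is a variant of the classifying spaces for branched covers in \cite{Br,EVW2}, and the link invariants of Section 4 are close to those studied in \cite{No}.

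Section 2 constructs $P$ and $[\rho]$ and states the results on Hurwitz spaces that we use. Sections 3 and 4 contain the arithmetic and the topological parts of the proof of Theorem 0.1. Theorems 0.2 and 0.3 are proved in Section 5.

\section{Preliminaries}
A {\bf pair} $(G,c)$ is a finite group with a nonempty union $c$ of nontrivial conjugacy classes. A morphism $(G',c')\to(G,c)$ is a homomorphism taking each element of $c'$ to an element of $c$ of the same order. Let $D$ be the set of classes in $c$. For $\gamma\in D$ choose $g_\gamma\in\gamma$, and put
\[
e_\gamma=\ord g_\gamma,\qquad C_\gamma=C_G(g_\gamma),\qquad W_\gamma=C_\gamma/\langle g_\gamma\rangle .
\]

\subsection{A classifying space for branched covers}
For $x\in c$ let $Y_x=\{x\}\times(\langle x\rangle\backslash G)$, and let $Y=G\sqcup\bigsqcup_xY_x$. The group $G$ acts on $Y$, by left multiplication on $G$ and by $h(x,\langle x\rangle a)=(hxh^{-1},h\langle x\rangle a)$.

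\begin{definition}
Let $E$ be the simplicial set whose $k$-simplices are the tuples in $Y^{k+1}$ meeting at most one of the sets $Y_x$. Faces and degeneracies omit and repeat entries. Let $E_x\subset E$ consist of the tuples with all entries in $Y_x$. We set $P=P(G,c)=E/G$.
\end{definition}

The construction is functorial in the pair, and the tuples with entries in $G$ give an inclusion $BG\subset P$. Both $E$ and $E_x$ are contractible, since a fixed vertex can be prepended to every tuple. Every simplex of $E_x$ has stabilizer $\langle x\rangle$, and $G$ acts freely outside $\bigsqcup_xE_x$.

\begin{lemma}\label{push}
\begin{itemize}
\item[(1)] $P$ is the homotopy pushout of $BG\leftarrow\bigsqcup_\gamma BC_\gamma\to\bigsqcup_\gamma BW_\gamma$.
\item[(2)] For $i>0$, $H_i(P)$ is finite and killed by $|G|$. If $c$ generates $G$, then $P$ is simply connected.
\item[(3)] The groups $H_i(P,BG)$ are finite, and their orders involve only primes dividing some $e_\gamma$. There are natural isomorphisms
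\[
H_2(P,BG)=\bigoplus_\gamma\langle g_\gamma\rangle,\qquad H_3(P,BG)=\bigoplus_\gamma W_\gamma^{\rm ab}\otimes\langle g_\gamma\rangle .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Put $E^s=\bigsqcup_x E_x$. As the action is free outside $E^s$, the space $E/G$ is the homotopy pushout of $E_{hG}\leftarrow E^s_{hG}\to E^s/G$, where $hG$ denotes homotopy orbits. This is (1). Part (2) follows from the transfer for $E\to E/G$ and from van Kampen's theorem. For (3), use the relative Serre spectral sequence
\[
H_a\big(W_\gamma,\widetilde H_{b-1}(\langle g_\gamma\rangle)\big)\Rightarrow H_{a+b}(BW_\gamma,BC_\gamma)
\]
and the vanishing of $H_2$ of a cyclic group.
\end{proof}

We write $\delta\colon H_2(P)\to H_2(P,BG)=\bigoplus_\gamma\Z/e_\gamma$ for the natural map.

A {\bf $(G,c)$-manifold} consists of a compact oriented manifold $M$ of dimension $2$ or $3$, a closed co-oriented submanifold $\Sigma$ of codimension $2$ in its interior, and a principal $G$-bundle on $M\setminus\Sigma$ whose monodromies along meridians lie in $c$. Let $\widetilde M\to M$ be the associated branched cover. Each ramified point of $\widetilde M$ has a {\bf label} $x\in c$, the generator of its stabilizer which rotates the normal plane by $2\pi/\ord x$.

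Since $E_x$ and $E$ are contractible, there is a $G$-map $\widetilde M\to E$ taking the points with label $x$ into $E_x$. It is unique up to homotopy, and can be prescribed on a $G$-subcomplex. It induces a {\bf classifying map} $M\to P$. For closed $M$, let $\langle M\rangle\in H_{\dim M}(P)$ be the image of the fundamental class. This class is natural in the pair.

\subsection{Hurwitz spaces}
Suppose that $c$ generates $G$. Let $U$ be the group with generators $[x]$, $x\in c$, and relations $[x][y][x]^{-1}=[xyx^{-1}]$. It is a central extension of $G$, and counting generators in each class defines the {\bf multidegree} $U\to\Z^D$. The element $[x]^{\ord x}$ is central and depends only on the class of $x$. Let $\overline U$ be the quotient of $U$ by these elements. For $\bm\in\Z^D$, the elements of $U$ of multidegree $\bm$ map bijectively onto the elements of $\overline U$ of multidegree $(m_\gamma\bmod e_\gamma)_\gamma$.

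\begin{lemma}\label{h2}
There is an isomorphism $H_2(P)\cong\ker(\overline U\to G)$ taking the class of a branched sphere with monodromy $(x_1,\dots,x_k)$ to $[x_1]\cdots[x_k]$. Under it, $\delta$ is the multidegree.
\end{lemma}
\begin{proof}
Let $\Lambda$ be an abelian group. By Lemma \ref{push}, an element of $\Hom(H_2(P),\Lambda)=H^2(P,\Lambda)$ is an isomorphism class of central extensions $\widehat G$ of $G$ by $\Lambda$, equipped with descents to $W_\gamma$ of the restrictions $\widehat C_\gamma$ to $C_\gamma$. Such a descent is a normal subgroup of $\widehat C_\gamma$ mapping isomorphically onto $\langle g_\gamma\rangle$. Equivalently, it is a lift of $g_\gamma$ of order $e_\gamma$ which is central in $\widehat C_\gamma$.

These data amount to a conjugation-equivariant, order-preserving lift $x\mapsto\widehat x$ of $c$. The lift induces $\overline U\to\widehat G$, and $\widehat G$ is the pushout of $\overline U$ along the resulting map $\ker(\overline U\to G)\to\Lambda$. So the two groups represent the same functor. The value of the class on a branched sphere is the obstruction to lifting the cover to $\widehat G$ with local monodromies $\widehat x_i$, which is $\widehat x_1\cdots\widehat x_k$. Finally, every element of the kernel has the form $[x_1]\cdots[x_k]$, and each branch point of class $\gamma$ contributes $g_\gamma$ to $H_2(P,BG)$.
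\end{proof}

Let $\br\in\Z_{\ge0}^D$ have sum $r$ and smallest entry $\nu(\br)$. The braid group $B_r$ acts on the tuples in $c^r$ of multidegree $\br$ which generate $G$. Let $\Hur_\br$ be the corresponding cover of the configuration space $\Conf^r(\C)$. It maps to the space $\Conf_\br(\C)$ of configurations with $r_\gamma$ points of colour $\gamma$. The first result below is the Conway--Parker theorem, in the form given by Ellenberg, Venkatesh and Westerland.

\begin{theorem}[{\cite[\S3]{W2}}]\label{cp}
There is $r_0$ such that, if $\nu(\br)\ge r_0$, then $(x_1,\dots,x_r)\mapsto[x_1]\cdots[x_r]$ is a bijection from $\pi_0(\Hur_\br)$ onto the set of elements of $U$ of multidegree $\br$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.4.1 and 1.4.2]{LL}}]\label{ll}
There are positive integers $I,J$, depending on $(G,c)$, such that the following hold for $i\ge0$ and $\nu(\br)>0$.
\begin{itemize}
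\item[(1)] If $r_\gamma>Ii+J$, then adding a branch point of class $\gamma$ induces an isomorphism on $H_i(\Hur_\br)$.
\item[(2)] If $\nu(\br)>Ii+J$, then $H_i(Z,\Q)\to H_i(\Conf_\br(\C),\Q)$ is an isomorphism for every component $Z$ of $\Hur_\br$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{betti}
There is $\beta$ such that $\dim H_i(\Hur_\br,\Q)\le\beta^{i+1}$ for all $i$ and $\br$.
\end{corollary}
\begin{proof}
Discard the classes with $r_\gamma=0$. By Theorem \ref{ll}(1) we may then assume that $r\le|D|(Ii+J+1)$. The space $\Conf^r(\C)$ is homotopy equivalent to a complex with $2^{r-1}$ cells, and the cover has degree at most $|c|^r$.
\end{proof}

\subsection{Fundamental classes}
Now let $(G,c)$ be as in the Introduction, with $q$ prime to $|G|$. Put $R=W(\F_q)$. Let $\bmu$ be the sheaf of roots of unity of order prime to $q$, and $(\Q/\Z)'$ the prime-to-$q$ part of $\Q/\Z$. Fix compatible primitive roots of unity $\zeta_k$, and an embedding $W(\overline\F_q)\subset\C$ taking $\zeta_k$ to $e^{2\pi i/k}$.

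The label of a ramified geometric point of a $G$-cover of $\PP^1$ is the generator $x$ of its stabilizer which acts on the tangent line by $\zeta_{\ord x}$. Geometric Frobenius changes labels by $x\mapsto x^q$. Let $\varphi$ be the $G$-automorphism of $E$ which fixes $G\subset Y$ and sends $(x,\langle x\rangle a)$ to $(x^q,\langle x\rangle a)$. Letting geometric Frobenius act by $\varphi$, we regard $E$ and $P$ as simplicial finite \'etale $R$-schemes $\mathbf E$ and $\mathbf P$. Thus $H^*(\mathbf P,\bmu)$ is the Galois hypercohomology over $\F_q$ of the cochain complex $C^*(P,\bmu)$.

\begin{proposition}\label{pull}
Let $S$ be an $R$-scheme, and $C\to\PP^1_S$ a family of tame $G$-covers with labels in $c$. There are maps
\[
H^i(\mathbf P,\bmu)\to H^i(\PP^1_S,\bmu),
\]
induced by a morphism $C^*(P,\bmu)\to\bmu$ in the derived category of \'etale sheaves on $\PP^1_S$, and compatible with base change. The same construction for a $(G,c)$-manifold gives pull-back along the classifying map.
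\end{proposition}
\begin{proof}
For $V$ \'etale over $\PP^1_S$, let $\cM_k(V)$ be the set of $G$-equivariant morphisms $C_V\to\mathbf E_k$ which take every geometric point of label $x$ into $E_x$. The stalk of the simplicial sheaf $\cM_\bullet$ is $E$ at an unbranched point, and $E_x$ below a point of label $x$. These are contractible, so $\Z[\cM_\bullet]$ is a resolution of $\Z$. Dividing by $G$, a section of $\cM_k(V)$ gives a morphism $V\to\mathbf P_k$. We obtain
\[
C^*(P,\bmu)\to\mathcal{H}om(\Z[\cM_\bullet],\bmu)\to R\mathcal{H}om(\Z,\bmu)=\bmu .
\]
This commutes with base change and with analytification.

For a $(G,c)$-manifold, take a triangulation in which $\Sigma$ is a full subcomplex. Choose a section of $\cM_0$ over the open star of each vertex, with values in $G$ if the vertex is not in $\Sigma$, and in $\bigsqcup_x Y_x$ otherwise. By fullness, any $k+1$ of these sections form a section of $\cM_k$ on the intersection of the stars. So the \v Cech nerve of the cover by stars maps to $\cM_\bullet$. The resulting simplicial map to $P$ is a classifying map.
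\end{proof}

\begin{definition}
Let $\cH=\Hom(H^3(\mathbf P,\bmu),\Q/\Z)$. For $\rho\in\cE_m$, the {\bf fundamental class} $[\rho]\in\cH$ is the map
\[
H^3(\mathbf P,\bmu)\to H^3(\PP^1_{\F_q},\bmu)=H^1\big(\F_q,H^2(\PP^1_{\overline\F_q},\bmu)\big)=(\Q/\Z)' .
\]
\end{definition}

For $i>0$ we have $H^i(P,\bmu)=\Hom(H_i(P),\bmu)$. Its Pontryagin dual is $H_i(P)$, with geometric Frobenius acting by $F=q\varphi_*$. Put
\[
A=H_3(P)/(F-1)H_3(P),\qquad B=H_2(P)^F .
\]
The dual of the Hochschild--Serre sequence is
\begin{equation}\label{seq}
0\to A\to\cH\to B\to0 .
\end{equation}
The image of $[\rho]$ in $B$ is the class $z(\rho)\in H_2(P)$ of the geometric cover, defined by Proposition \ref{pull} in degree $2$.

The map $x\mapsto x^q$ permutes $D$. Let $d$ be the number of its orbits. For an orbit $O$, let $d_O$ be its size and $e_O$ the common order of its classes, and put $e=\gcd_O(d_Oe_O)$. A multidegree is {\bf invariant} if it is constant on each orbit. On $H_2(P,BG)$, the operator $F$ sends the generator $g$ of the summand of its class to the generator $g^q$ of the summand of the class of $g^q$. Hence $\delta(z)$ is invariant for $z\in B$. For $h\in\cH$ with image $z$ we define
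\[
\deg h=\sum_Od_O\,\delta(z)_O\in\Z/e,\qquad \cH_m=\{h\in\cH:\deg h\equiv m \bmod e\}.
\]

\section{Equidistribution of fundamental classes}
Let $g_\infty\in c\cup\{1\}$ be the inertia generator of $\psi$. Put $\epsilon=0$ if $g_\infty=1$, and $\epsilon=1$ otherwise. In this section we prove the following form of Theorem 0.1. Implied constants depend on $G$, $c$ and $q$.

\begin{theorem}\label{main}
There is $q_0(G,c)$ such that the following holds for $q>q_0$ prime to $|G|$. Every $\rho\in\cE_m$ has $[\rho]\in\cH_m$, and for $h\in\cH_m$,
\[
\#\{\rho\in\cE_m:[\rho]=h\}=\frac{\kappa\,e}{(d-1)!\,\prod_Od_Oe_O}\cdot\frac{m^{d-1}q^{m-\epsilon}}{|A|}\big(1+O(1/m)\big).
\]
The constant $\kappa>0$ depends only on $q$ and the numbers $d_O$.
\end{theorem}

\subsection{A single component}
Put $r=m-\epsilon$. The torsor defined by $\psi$ lifts to a tame $G$-torsor over $R((1/t))$. Let $S$ be the moduli space over $R$ of geometrically connected tame $G$-covers of $\PP^1$, with labels in $c$ and $r$ branch points in $\mathbb A^1$, equipped with an isomorphism with this torsor over the punctured formal disc at $\infty$.

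The scheme $S$ is finite \'etale over $\Conf^r_R$. Indeed, without the last datum one has the usual Hurwitz stack, which is proper and \'etale over $\Conf^r_R$ \cite{RW}. By Abhyankar's lemma, the isomorphisms at $\infty$ form a finite \'etale cover of an open and closed substack, and they remove all automorphisms. We have $S(\F_q)=\cE_m$. The space $S(\C)$ is the union of the components of the spaces $\Hur_\br$ on which $x_1\cdots x_rg_\infty=1$.

For finite \'etale covers of $\Conf^r_R$, specialization identifies the components and the $\ell$-adic cohomology over $\overline\F_q$ with those over $\C$, functorially in the cover \cite[Proposition 7.7]{EVW}. Here $\ell$ is a prime not dividing $q$. We use this identification freely.

A geometric component $Z$ of $S$ has a multidegree $\br$ and a class $z(Z)\in H_2(P)$. Both are Frobenius-equivariant; for $z$ this follows from Proposition \ref{pull}. Let $\bm$ be the multidegree with $g_\infty$ included. By Lemma \ref{h2},
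\begin{equation}\label{zz}
z(Z)=[x_1]\cdots[x_r][g_\infty],\qquad \delta(z(Z))=(m_\gamma\bmod e_\gamma)_\gamma ,
\end{equation}
where $[1]=1$. In particular $[\rho]\in\cH_m$ for $\rho\in\cE_m$.

Applying Proposition \ref{pull} to the universal family and integrating over $\PP^1$, we get a homomorphism
\[
H^3(\mathbf P,\bmu)\to H^3(\PP^1_S,\bmu)\to H^1(S,(\Q/\Z)'),\qquad\omega\mapsto\tau_\omega .
\]
By base change, the value of $\tau_\omega$ on the Frobenius element of $\rho\in S(\F_q)$ is $[\rho](\omega)$.

Over a loop $b$ in $Z(\C)$, the universal family makes $S^2\times S^1$ a $(G,c)$-manifold $M_b$. Define
\[
\lambda\colon\pi_1(Z(\C))\to H_3(P),\qquad\lambda(b)=\langle M_b\rangle .
\]
By Proposition \ref{pull}, $\lambda$ is dual to the fibre integral $H^3(P,\bmu)\to H^1(Z(\C),(\Q/\Z)')$. So it is a homomorphism, and $\tau_\omega(b)$ is the value of $\omega$ on the image of $\lambda(b)$ in $A$.

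\begin{theorem}\label{top}
There are $I,J,\beta$, depending only on $(G,c)$, such that the following hold for every component $Z$ of $S(\C)$ with $\nu(\br)>J$.
\begin{itemize}
\item[(1)] The homomorphism $\lambda$ is surjective.
\item[(2)] Let $\chi$ be a nontrivial character of $H_3(P)$, and $\C_\chi$ the local system with monodromy $\chi\circ\lambda$. Then $\dim H_i(Z,\C_\chi)\le\beta^{i+1}$ for all $i$, and $H_i(Z,\C_\chi)=0$ if $\nu(\br)>Ii+J$.
\end{itemize}
\end{theorem}

This statement is purely topological, and we prove it in Section 4. Enlarge the constants so that they also serve in Theorem \ref{ll} and Corollary \ref{betti}, and so that $J\ge r_0$. We take $q_0=4\beta^2$.

Regard $D$ as a finite \'etale $\F_q$-scheme, with geometric Frobenius acting by $q$-th powers. For invariant $\br$, let $\Conf_\br$ be the $\F_q$-scheme of reduced divisors in $\mathbb A^1$ equipped with a morphism to $D$ of multidegree $\br$. A component of multidegree $\br$ maps to it by recording the classes of the labels.

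\begin{proposition}\label{one}
Let $q>q_0$, and let $Z$ be a geometric component of $S$ defined over $\F_q$, with $\nu=\nu(\br)>J$. For every $h\in\cH$ above $z(Z)$,
\[
\#\{\rho\in Z(\F_q):[\rho]=h\}=\frac{\#\Conf_\br(\F_q)}{|A|}+O(q^r2^{-\nu/I}).
\]
\end{proposition}
\begin{proof}
The variety $Z$ is smooth of dimension $r$. Consider the trace formula for a local system of finite monodromy whose $i$-th Betti numbers are at most $\beta^{i+1}$. By Poincar\'e duality and Deligne's bound \cite{De}, the groups $H^{2r-i}_c$ with $i\ge(\nu-J)/I$ contribute at most
\[
\sum_{i\ge(\nu-J)/I}\beta^{i+1}q^{r-i/2}=O(q^r2^{-\nu/I}).
\]
For smaller $i$, the map $Z\to\Conf_\br$ induces a Frobenius-equivariant isomorphism on $H^i(-,\Q_\ell)$, by Theorem \ref{ll}(2). The Betti numbers of $\Conf_\br$ are at most those of its cover $Z$. Hence
\[
\#Z(\F_q)=\#\Conf_\br(\F_q)+O(q^r2^{-\nu/I}).
\]

The characters of $\cH$ are given by the classes $\omega\in H^3(\mathbf P,\bmu)$. If $\omega$ is nontrivial on $A$, then Theorem \ref{top} applies to the local system of $\tau_\omega$, and gives
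\[
\sum_{\rho\in Z(\F_q)}\exp\big(2\pi i\,[\rho](\omega)\big)=O(q^r2^{-\nu/I}).
\]
The other $|B|$ characters satisfy $[\rho](\omega)=h(\omega)$ for all $\rho\in Z(\F_q)$. Now apply Fourier inversion on $\cH$, noting that $|B|/|\cH|=1/|A|$.
\end{proof}

\subsection{Summation over components}
\begin{lemma}\label{conf}
For invariant $\br$, we have $\#\Conf_\br(\F_q)=q^r(\kappa+O(q^{-\nu(\br)/4}))$. Here $\kappa>0$ depends only on $q$ and the $d_O$.
\end{lemma}
\begin{proof}
The number in question is the coefficient of $\prod_Ow_O^{r_O}$ in
\[
\prod_v\Big(1+\sum_{O:\,d_O\mid\deg v}d_Ow_O^{\deg v/d_O}\Big),
\]
where $v$ runs over the closed points of $\mathbb A^1$. Compare with the Euler products of the zeta functions $(1-q^{d_O}w_O)^{-1}$ of $\mathbb A^1$ over $\F_{q^{d_O}}$. The series becomes $\Theta(w)\prod_O(1-q^{d_O}w_O)^{-1}$, where $\Theta$ is an Euler product converging absolutely for $|w_O|<q^{-d_O/2}$. Put $\kappa=\Theta((q^{-d_O})_O)$, a convergent product of positive factors. The coefficient divided by $q^r$ is a truncation of the power series for $\kappa$. Absolute convergence at $|w_O|=q^{-3d_O/4}$ bounds the tail.
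\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z\in B$ be the image of $h$. The class of $g_\infty$ is fixed by the $q$-th power map, so $\br$ is invariant if and only if $\bm$ is. By \eqref{zz}, only invariant multidegrees $\bm$ with sum $m$ and reduction $\delta(z)$ contribute.

Suppose that such a multidegree has $\nu(\br)>J$. By Theorem \ref{cp} and Lemma \ref{h2}, exactly one geometric component has the invariants $(\br,z)$. Since both are fixed by Frobenius, this component is defined over $\F_q$. By Proposition \ref{one} and Lemma \ref{conf}, the contribution of $\bm$ is
\begin{equation}\label{contr}
\kappa q^r/|A|+O(q^r\theta^{\nu(\br)})
\end{equation}
for some $\theta<1$. If $\nu(\br)\le J$, the contribution is $O(q^r)$ by Corollary \ref{betti} and the trace formula. So \eqref{contr} holds in this case too.

Write $m_O=a_O+e_Ok_O$, where $0\le a_O<e_O$ represents $\delta(z)_O$. The multidegrees to be counted correspond to the solutions $k_O\ge0$ of
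\[
\sum_Od_Oe_Ok_O=m-\sum_Od_Oa_O .
\]
The right side is divisible by $e$, because $h\in\cH_m$. The number of solutions is therefore
\[
\frac{e\,m^{d-1}}{(d-1)!\,\prod_Od_Oe_O}+O(m^{d-2}).
\]
Finally, $\sum_\bm\theta^{\nu(\br)}=O(m^{d-2})$. Indeed, for $d\ge2$ each value of $\nu(\br)$ occurs $O(m^{d-2})$ times, and for $d=1$ the sum is exponentially small.
\end{proof}

\section{The proof of Theorem \ref{top}}
We first express $\lambda$ in terms of closed braids, and then construct the larger group.

\subsection{Closed braids}
\begin{lemma}\label{glue}
\begin{itemize}
\item[(1)] Let $X\cup X_1$ and $X\cup X_2$ be closed $(G,c)$-manifolds of dimension $3$, glued along a surface disjoint from the branch links. Then
\[
\langle X\cup X_1\rangle-\langle X\cup X_2\rangle=\langle X_1\cup-X_2\rangle .
\]
Here $-X_2$ has the opposite orientation and the same co-orientation of its link. In particular, the class is additive under connected sums.
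\item[(2)] If $M=S^3$ and $\Sigma$ is a trivial link, possibly empty, then $\langle M\rangle=0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), choose classifying maps which agree on $X$, and subtract fundamental cycles. For (2), the empty link is clear, and by additivity it remains to treat an unknot. If its monodromy is $x$, the structure comes from the pair $(\langle x\rangle,\{x\})$. The space $P$ of this pair is contractible, by Lemma \ref{push}(1).
\end{proof}

Let $\mathbf x\in c^r$ have arbitrary product, and let $b\in B_r$ fix $\mathbf x$. The mapping torus of the branched disc is a solid torus $X_b$. Its bundle has trivial monodromy along the circle swept out by the base point on the boundary. So the bundle extends, without new branching, over the complementary solid torus in $S^3$. The branch link in $S^3$ is the closure of $b$. Denote the class of this $(G,c)$-manifold by $\sigma(\mathbf x,b)\in H_3(P)$. It is natural in the pair.

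\begin{lemma}\label{sphere}
If $x_1\cdots x_rg_\infty=1$, then $\lambda(b)=\sigma(\mathbf x,b)$.
\end{lemma}
\begin{proof}
We have $M_b=X_b\cup(D^2\times S^1)$, where $D^2$ is a disc about $\infty$, while $S^3=X_b\cup(S^1\times D^2)$. The two added solid tori together form $S^3$, branched at most along an unknot. Apply Lemma \ref{glue}.
\end{proof}

\begin{proposition}\label{real}
If $c$ generates $G$, then every $\xi\in H_3(P)$ has the form $\sigma(\mathbf y,b)$.
\end{proposition}
\begin{proof}
{\bf Step 1.} We represent $\xi$ by a closed $(G,c)$-manifold. By Lemma \ref{push} there is an exact sequence
\begin{equation}\label{les}
H_3(G)\to H_3(P)\to\bigoplus_\gamma W_\gamma^{\rm ab}\otimes\langle g_\gamma\rangle\to H_2(G).
\end{equation}
The image of $\xi$ in the third group is $\sum_\gamma h_\gamma\otimes g_\gamma$ for some $h_\gamma\in C_\gamma$. The term $h_\gamma\otimes g_\gamma$ is the relative class of a suitably oriented solid torus branched along its core, with meridian $g_\gamma$ and longitude $h_\gamma$. By exactness, the boundaries of these solid tori represent zero in $H_2(G)$.

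Oriented bordism agrees with homology in degrees $2$ and $3$. So these boundaries bound a $3$-manifold with a $G$-bundle. Gluing gives a closed $(G,c)$-manifold whose class differs from $\xi$ by the image of an element of $H_3(G)$. That element is represented by an unbranched manifold. Taking connected sums, we get a connected $M$ with $\langle M\rangle=\xi$.

{\bf Step 2.} We replace $M$ by $S^3$. By the Lickorish--Wallace theorem, $M$ contains disjoint solid tori $S^1\times D^2$ such that replacing each by $D^2\times S^1$ gives $S^3$. We may take them disjoint from $\Sigma$. On each of them the bundle is pulled back from $S^1$. Its monodromy is a product of elements of $c$, so the bundle on $S^1$ extends to a branched cover of $D^2$ with labels in $c$. Give $D^2\times S^1$ the product structure. The old and the new solid torus together form $S^3$, branched along a trivial link. By Lemma \ref{glue}, the class does not change.

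{\bf Step 3.} By Alexander's theorem, the resulting oriented link in $S^3$ is the closure of a braid $b$. The bundle on a transverse disc gives a tuple $\mathbf y$. This tuple is fixed by $b$, since the circle swept out by the base point bounds a disc disjoint from the link. Thus $\xi=\sigma(\mathbf y,b)$.
\end{proof}

\subsection{Enlarging the group}
A {\bf lift} of $(G,c)$ is a morphism of pairs $(G',c')\to(G,c)$ which is surjective on groups and induces a bijection between the classes in $c'$ and in $c$. A surjection $G'\to G$, together with a preimage of order $e_\gamma$ of each $g_\gamma$, determines a lift.

\begin{proposition}\label{kill}
Suppose that $c$ generates $G$. There is a lift $(\widetilde G,\widetilde c)$ such that
\begin{itemize}
\item[(1)] the map $H_3(P(\widetilde G,\widetilde c))\to H_3(P(G,c))$ is zero;
\item[(2)] no proper subgroup of $\widetilde G$ both surjects onto $G$ and meets every class in $\widetilde c$.
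\end{itemize}
In particular, $\widetilde c$ generates $\widetilde G$.
\end{proposition}
\begin{proof}
{\bf Step 1.} We construct a lift $(G_1,c_1)$ such that $H_3(G_1)\to H_3(P)$ is zero. Put $\Lambda=H_3(P)$. Choose a class in $H^3(P,\Lambda)$ inducing the identity of $H_3(P)$, and let $\omega\in H^3(G,\Lambda)$ be its restriction. The map $B\langle g_\gamma\rangle\to P$ is null-homotopic, because $g_\gamma$ is trivial in $W_\gamma$. So $\omega$ vanishes on each $\langle g_\gamma\rangle$.

Let $V$ be the quotient of the coinduced module $\operatorname{Map}(G,\Lambda)$ by the constant functions. For every subgroup $G'\subset G$, the connecting map $H^2(G',V)\to H^3(G',\Lambda)$ is an isomorphism. Hence $\omega$ comes from a class $\eta\in H^2(G,V)$ which vanishes on each $\langle g_\gamma\rangle$. Let $G_1$ be the extension of $G$ by $V$ with class $\eta$. It splits over $\langle g_\gamma\rangle$, which gives preimages $g_{1,\gamma}$ of order $e_\gamma$. The inflation of $\eta$ to $G_1$ is zero, and therefore so is the inflation of $\omega$.

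{\bf Step 2.} We construct a lift $(G_2,c_2)$ of $(G_1,c_1)$ which induces trivial maps on the groups $W_\gamma$. Put
\[
G_2=\Big(\bigoplus_\gamma(\Z/e_\gamma)[G_1/\langle g_{1,\gamma}\rangle]\Big)\rtimes G_1,\qquad g_{2,\gamma}=(u_\gamma,g_{1,\gamma}),
\]
where $u_\gamma$ is the trivial coset in the summand $\gamma$. Since $g_{1,\gamma}$ fixes $u_\gamma$, the element $g_{2,\gamma}$ has order $e_\gamma$. If $(v,h)$ commutes with $g_{2,\gamma}$, then
\[
hu_\gamma-u_\gamma=g_{1,\gamma}v-v .
\]
The coefficient of $u_\gamma$ on the right is zero. As $e_\gamma>1$, this forces $hu_\gamma=u_\gamma$, that is, $h\in\langle g_{1,\gamma}\rangle$.

By naturality of \eqref{les}, the image of $H_3(P(G_2,c_2))$ in $H_3(P(G_1,c_1))$ comes from $H_3(G_1)$. By Step 1, it maps to zero in $H_3(P)$.

{\bf Step 3.} Let $\widetilde G\subset G_2$ be minimal among the subgroups which surject onto $G$ and meet every class in $c_2$. In each of these classes choose an element of $\widetilde G$, and let $\widetilde c$ be the union of their $\widetilde G$-conjugacy classes. This is a lift of $(G,c)$ which factors through $(G_2,c_2)$, so (1) holds. Minimality gives (2).
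\end{proof}

\subsection{A proof of Theorem \ref{top}}
Let $Z$ be the component of a tuple $\mathbf x$, so that $\pi_1(Z)$ is the stabilizer of $\mathbf x$ in $B_r$.

(1). By Proposition \ref{real}, choose a representation $\xi=\sigma(\mathbf y,b)$ of each element of the finite group $H_3(P)$. Take $J$ at least $r_0$ plus the greatest length of these tuples $\mathbf y$. Write $[\mathbf x]$ for the product of the entries of a tuple in $U$. All entries of the multidegree of $[\mathbf y]^{-1}[\mathbf x]$ are at least $r_0$. By Theorem \ref{cp}, this element is $[\mathbf x']$ for a generating tuple $\mathbf x'$, and $(\mathbf y,\mathbf x')$ lies in the braid orbit of $\mathbf x$.

Extend $b$ by trivial strands. The extended braid fixes $(\mathbf y,\mathbf x')$, and its closure is the split union of the closure of $b$ with a trivial link. By Lemmas \ref{glue} and \ref{sphere}, its image under $\lambda$ is $\xi$.

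(2). Take $(\widetilde G,\widetilde c)$ from Proposition \ref{kill}, and lift $\mathbf x$ entrywise to $\widetilde{\mathbf x}\in\widetilde c^{\,r}$. Every class occurs in $\mathbf x$, so $\widetilde{\mathbf x}$ generates $\widetilde G$. It therefore defines a component $\widetilde Z$ of the Hurwitz space of $(\widetilde G,\widetilde c)$ of multidegree $\br$. We need no condition on the product of its entries.

If $b$ fixes $\widetilde{\mathbf x}$, then $\lambda(b)=\sigma(\mathbf x,b)$ is the image of $\sigma(\widetilde{\mathbf x},b)$, and so it is zero. Thus $\C_\chi$ is trivial on the finite cover $\widetilde Z$ of $Z$. By (1), it is not trivial on $Z$. Consequently
\[
H_i(Z,\C)\oplus H_i(Z,\C_\chi)\quad\text{is a direct summand of}\quad H_i(\widetilde Z,\C).
\]
Corollary \ref{betti} for $(\widetilde G,\widetilde c)$ gives the bound on dimensions.

The finite covers $\widetilde Z\to Z\to\Conf_\br(\C)$ are surjective on rational homology. Choose $I$ and $J$ so that Theorem \ref{ll} holds for $(\widetilde G,\widetilde c)$. If $\nu(\br)>Ii+J$, the composite is then an isomorphism on $H_i$. Hence $\dim H_i(\widetilde Z,\C)=\dim H_i(Z,\C)$, and $H_i(Z,\C_\chi)=0$. \hfill$\Box$

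\section{Unramified extensions}
Let $H$ be a normal subgroup of $G$ with $H\cap\langle x\rangle=1$ for all $x\in c$. For $\rho\in\cE_m$, let $L$ be the field cut out by $\rho$, let $C$ be its curve, and put $K=L^H$. Then $C\to C/H$ is an \'etale $H$-torsor. Let $n$ divide $q-1$, and identify $\Z/n$ with $\mu_n$ by means of $\zeta_n$. The class $\AV(L/K)\in H_3(H,\Z/n)$ is the functional
\[
H^3(H,\Z/n)\to H^3(C/H,\mu_n)=\Z/n .
\]

\subsection{Artin--Verdier classes at all primes}
The group $H$ acts freely on $E$, so $E/H$ is a classifying space for $H$. Summing the $G/H$-translates of a cochain defines a map $t\colon C^*(E/H,\bmu)\to C^*(P,\bmu)$, which commutes with Frobenius. Let $T\colon\cH\to H_3(H,\Z/n)$ be the dual of
\[
H^3(H,\Z/n)\to H^3(\mathbf E/H,\bmu)\xrightarrow{\ t\ }H^3(\mathbf P,\bmu).
\]
On $A$, the map $T$ is induced by the homological transfer $t_*\colon H_3(P)\to H_3(H)^{G/H}$. The composite of $t_*$ with $H_3(G)\to H_3(P)$ is the usual transfer from $G$ to $H$.

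\begin{theorem}\label{av}
We have $\AV(L/K)=T[\rho]$. If $q>q_0$ and $m\to\infty$ with $\cH_m\neq\emptyset$, then each element of the coset $T(\cH_m)$ occurs for a proportion $|T(\cH_m)|^{-1}+O(1/m)$ of $\cE_m$, and no other element occurs.
\end{theorem}
\begin{proof}
Let $f\colon C/H\to\PP^1$ be the projection, and let $\cM_\bullet$ be as in Proposition \ref{pull}. Then $\Z[f^{-1}\cM_\bullet]$ is a resolution of $\Z$ on $C/H$. Dividing sections $C_V\to\mathbf E_k$ by $H$ gives a map $f^{-1}\cM_\bullet\to\mathbf E/H$. It pulls the $H$-torsor $\mathbf E$ back to $C$. So it induces the usual map $H^3(H,\Z/n)\to H^3(C/H,\bmu)$.

The trace $f_*\bmu\to\bmu$ is the sum of the $G/H$-translates. Hence, already on cochains, pulling back to $C/H$ and taking the trace agrees with applying $t$ and pulling back to $\PP^1$. The trace respects the identifications of $H^3(C/H,\bmu)$ and $H^3(\PP^1,\bmu)$ with $(\Q/\Z)'$. This proves the formula. The rest follows from Theorem \ref{main}.
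\end{proof}

For quadratic fields the result takes a simple form.

\begin{corollary}\label{quad}
Suppose that $[G:H]=2$ and that $c$ is a single class of involutions outside $H$. Then $\cH=H_3(P,\Z/(q-1))$. Let $q>q_0$ and $h\in\cH$. Let $K$ range over the quadratic extensions of $Q$ with $m$ geometric branch points and with the local behaviour at $\infty$ induced by $\psi$. As $m\to\infty$ through even integers, the average number of $\rho\in\cE_m$ above $K$ with $[\rho]=h$ tends to
\[
|H_3(P)\otimes\Z/(q-1)|^{-1}.
\]
\end{corollary}
\begin{proof}
Here $\varphi=1$. So Frobenius minus the identity is surjective on $C^*(P,\bmu)$, with kernel $C^*(P,\mu_{q-1})$. This identifies $\cH$. We have $d=1$ and $e=2$. The degree vanishes on $\cH$, because a product of an odd number of elements of $c$ lies outside $H$. Now divide the formula of Theorem \ref{main} by the same formula for $G/H$, whose space $P$ is contractible.
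\end{proof}

Let $H_2(G,c)$ be the quotient of $H_2(G)$ by the classes of commuting pairs $(x,y)$ with $x\in c$. In the situation of the corollary, $\ker(U\to G)=H_2(G,c)\times\langle[x]^2\rangle$ by \cite[\S2]{W2}. So $H_2(P)=H_2(G,c)$, and the sum of the limits over all $h$ is $|H_2(G,c)[q-1]|$. This is the factor in Wood's moments \cite{W1}.

\begin{example}
Let $G=S_5$ and $H=A_5$, and let $c$ consist of the transpositions. The Coxeter presentation gives $\overline U=S_5$. Thus $H_2(P)=0$ and $\cH=A$.

Recall that $H_3(A_5)=\Z/30$. Odd permutations act by $-1$ on its $5$-part and trivially on its $6$-torsion. The image of $t_*$ is therefore contained in $\Z/6$, and it contains the $3$-part. The transfer takes a generator of $H_3(\langle(1234)\rangle)$ to the generator of $H_3(\langle(13)(24)\rangle)$, and the latter generates the $2$-part of $H_3(A_5)$. So the image of $t_*$ is $\Z/6$. Hence $\AV(L/K)$ is equidistributed in a cyclic group of order $\gcd(6,n)$. In particular, in the limit, half of these unramified $A_5$-extensions of quadratic fields have a nonzero class mod $2$.
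\end{example}

\begin{example}\label{ex2}
Let $G=A_5\times\Z/2$, $H=A_5$ and $n=2$. Let $c$ consist of the involutions with both coordinates nontrivial. Distinct commuting involutions of $A_5$ have anticommuting lifts to $\mathrm{SL}_2(\F_5)$, so $H_2(G,c)=0$. Thus $\cH=A$, and $\AV(L/K)$ always lies in the subgroup $H_3(A_5)/2$ of order $2$. On the other hand, $H_3(A_5,\Z/2)$ has order $4$, and all its elements are $G/H$-invariant.
\end{example}

\subsection{Moments with arbitrary behaviour at infinity}
Let $\Gamma$, $H$, $n$ and $s$ be as in Theorem 0.3, and put $G=H\rtimes\Gamma$. Fix $\psi\colon\Gal_\infty\to\Gamma$ with image $\Delta$. An element of $\cE_m(\Gamma,\Gamma\setminus\{1\},\psi)$ defines a $\Gamma$-extension $K/Q$. Let $K^\sharp$ be its maximal unramified Galois extension which splits above $\infty$ and has degree prime to $q|\Gamma|$.

By the Schur--Zassenhaus theorem, $\Gal(K^\sharp/Q)\to\Gamma$ has a splitting, unique up to conjugacy. We choose one, so that $\Gamma$ acts on $\Gal(K^\sharp/K)$. Let $N(K,s)$ be the number of $\Gamma$-equivariant surjections $\Gal(K^\sharp/K)\to H$ whose Artin--Verdier class is $s$.

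\begin{theorem}\label{moments}
Let $q$ be prime to $|G|$ and sufficiently large in terms of $G$. As $m\to\infty$ through the integers for which $\cE_m(\Gamma,\Gamma\setminus\{1\},\psi)$ is nonempty, the average of $N(K,s)$ over this set is
\[
\frac{|H^\Gamma|\,|H^2(G,\Z/n)|}{|H^\Delta|\,|H^3(G,\Z/n)|}+O(1/m).
\]
\end{theorem}
\begin{proof}
Let $c$ be the set of nontrivial elements of $G$ of order dividing $|\Gamma|$. By Schur--Zassenhaus, $(G,c)$ is a lift of $(\Gamma,\Gamma\setminus\{1\})$. In particular, the two pairs have the same numbers $d_O$ and $e_O$. Since $[H,\Gamma]=H$, the set $c$ generates $G$, and $G^{\rm ab}=\Gamma^{\rm ab}$. We also regard $\psi$ as a homomorphism to $G$.

Fix $K$, and let $\Phi$ be the set of surjections $\Gal(K^\sharp/Q)\to G$ over $\Gamma$ with Artin--Verdier class $s$. The group $H$ acts on $\Phi$ by conjugation. Restriction to the chosen complement gives an $H$-map from $\Phi$ to the transitive $H$-set $H/H^\Gamma$ of splittings of $G\to\Gamma$. Its fibre over the standard splitting has $N(K,s)$ elements.

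Similarly, restriction to the decomposition group at $\infty$ gives an $H$-map $\Phi\to H/H^\Delta$. Its standard fibre consists of the $\rho\in\cE_m(G,c,\psi)$ above $K$ with $T[\rho]=s$. These $\rho$ are geometrically surjective because $K$ is regular and $G^{\rm ab}=\Gamma^{\rm ab}$. It follows that
\begin{equation}\label{conv}
\sum_KN(K,s)=\frac{|H^\Gamma|}{|H^\Delta|}\,\#\{\rho\in\cE_m(G,c,\psi):T[\rho]=s\}.
\end{equation}

Let $\pi$ be the set of primes dividing $|H|$, and use a subscript $\Gamma$ for the objects attached to $(\Gamma,\Gamma\setminus\{1\})$. The groups $G$, $C_\gamma$ and $W_\gamma$ surject onto their counterparts for $\Gamma$, and the kernels are $\pi$-groups. By Lemma \ref{push}(1), $P\to P_\Gamma$ is a homology isomorphism away from $\pi$. By Lemma \ref{push}(3), $BG\to P$ is a homology isomorphism at the primes of $\pi$. Both maps commute with $\varphi$, which is trivial on $BG$. Computing the $\pi$-part as in Corollary \ref{quad}, we obtain
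\[
\cH=\cH_\Gamma\times H_3(G,\Z/n),\qquad A=A_\Gamma\times H_3(G)/n .
\]
The degree depends only on the first factor of $\cH$. The map $T$ kills that factor. On the second factor it is the transfer $H_3(G,\Z/n)\to H_3(H,\Z/n)^\Gamma$, which is an isomorphism.

By Theorem \ref{main}, the cardinality in \eqref{conv}, divided by $\#\cE_m(\Gamma,\Gamma\setminus\{1\},\psi)$, is therefore $|H_3(G)/n|^{-1}+O(1/m)$. Since $|G^{\rm ab}|$ is prime to $n$, universal coefficients give
\[
|H^3(G,\Z/n)|=|H_3(G)/n|\cdot|H^2(G,\Z/n)| .
\]
This completes the proof.
\end{proof}

\end{document}
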